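\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qed}{{\hfill$\square$}\medskip}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\begin{center}
{\Large\bf A necessary and sufficient condition for\\[4pt] congruences on sums of $q$-binomial coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Liu and Petrov evaluated a weighted sum of $q$-binomial coefficients modulo $\Phi_n(q)^2$. We characterize when such an evaluation exists, for weights built from periodic functions and quadratic exponents, and for $s$th powers of the $q$-binomial coefficients modulo $\Phi_n(q)^{s+1}$. If the sum is congruent, for infinitely many primes in a residue class, to any rational function with boundedly many terms, then two explicit $q$-series identities hold. Conversely, these identities give a congruence for every $n$ in the class. For $s=1$ we describe the identities that can occur, and we find all $q$-analogues of this shape of the Sun--Tauraso congruence.

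\vskip 2mm
\noindent{\it MR Subject Classifications}: 11B65, 11A07, 05A30, 11F27

\section{Introduction}
Many sums of binomial coefficients have unexpectedly simple values modulo prime powers. A basic example, found by Sun and Tauraso \cite{st} in 2011, is
\begin{align}
\sum_{k=0}^{p-1}{2k\choose k}\equiv \leg p3\pmod{p^2},\label{a-1}
\end{align}
where $p\ge5$ is prime and $\leg{\cdot}{\cdot}$ is the Jacobi symbol.

Write ${n\brack k}=\prod_{a=1}^k(1-q^{n+1-a})/(1-q^a)$, and let $\Phi_n(q)$ be the $n$th cyclotomic polynomial. In 2012, Tauraso \cite{tauraso} obtained the identity
\begin{align}
\sum_{k=0}^{n-1}q^k{2k\brack k}=\sum_{k=1}^{n}\leg k3q^{\frac13\left(2k^2-k\leg k3-1\right)}{2n\brack n+k}.\label{a-2}
\end{align}
Guo \cite{guo} conjectured that this sum is congruent to $\leg n3q^{(n^2-1)/3}$ modulo $\Phi_n(q)^2$. Liu and Petrov \cite{lp} deduced the conjecture from the following $q$-analogue of a congruence of Sun and Zhao \cite{sz}:
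\begin{align}
\sum_{k=1}^{n-1}\leg k3\frac{(-1)^kq^{\frac16\left(k^2+3k-2k\leg k3-2\right)}}{1-q^k}
\equiv\leg n3\frac{\leg n3-n}{6}\,q^{\frac{n^2-1}{3}}\pmod{\Phi_n(q)}.\label{a-3}
\end{align}
Related evaluations appear in \cite{at,liu,sp}. Each of them depends on a special choice of exponents, which raises the question of exactly which sums have such evaluations.

For $q=1$ this question is open in general, since it involves the nonvanishing of Fermat quotients. Even the infinitude of non-Wieferich primes to base $2$ was proved only in 2026, by Bachmann \cite{bachmann} with a method of Matsusaka \cite{matsusaka}. For $q$-analogues, Guo and Zudilin \cite{gz} showed how to derive congruences from $q$-series identities, while Lovejoy \cite{lovejoy} collected identities that hold at roots of unity but fail for power series. We shall prove that congruences of the type \eqref{a-3} are {\it equivalent} to $q$-series identities.

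Fix an integer $s\ge1$. By a {\it weight} we mean a finite sum
\begin{align}
v(k)=\sum_jc_j(k)\,q^{A_jk^2+B_jk+C_j},\label{a-4}
\end{align}
where the $c_j:\Z\to\Q$ are periodic, $A_j,B_j,C_j\in\Q$, and for each $j$ either $A_j>0$, or $A_j=0$ and $0\le B_j\le s$. Put
\begin{align*}
S_n(q)=\sum_{k=1}^{n-1}\frac{v(k)}{(1-q^k)^s}.
\end{align*}
Let $M$ be a common multiple of $8$, the periods of the $c_j$, the denominators of the $A_j,B_j,C_j$, and the numerators of the nonzero $A_j$. For $n$ prime to $M$, rational exponents in a congruence modulo $\Phi_n(q)$ are read modulo $n$.

Fix a positive integer $r$ prime to $M$. Let $\bar c_j$ be the mean value of $c_j$, and set
\begin{align*}
u_j(k)=c_j(k)-c_j(k+r),\qquad
\ssum_k f(k)=\lim_{\varepsilon\to0^+}\sum_{k\ne0}\sgn(k)f(k)e^{-\varepsilon|k|}.
\end{align*}
We attach to $v$ and $r$ the two series
\begin{align*}
L(q)&=\sum_j\ssum_k u_j(k)\frac{q^{A_jk^2+B_jk+C_j}}{(1-q^k)^s}\qquad(0<q<1),\\
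\Theta(q)&=\sum_{A_j>0}\bar c_j\leg{A_j}{r}\sum_{m\in\Z}\sgn\left(m+\tfrac12\right){m+s-1\choose s-1}q^{C_j-\frac{(m+B_j)^2}{4A_j}}\qquad(q>1).
\end{align*}
The limit in $L$ is needed only for terms with $A_j=0$.

Say that a sum has a {\it closed form} modulo a power of $\Phi_p(q)$ on a set of primes if, for each $p$ in the set, it is congruent to $f_p(q)/g_p(q)$, where $f_p,g_p\in\Q[q]$ have a bounded number of terms and $\Phi_p\nmid g_p$. The coefficients and the exponents may depend on $p$ in any way.

\begin{thm}\label{t-1}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $S_p(q)$ has a closed form modulo $\Phi_p(q)$ on some infinite set of primes $p\equiv r\pmod M$.
\item[\rm(b)] $L(q)$ is a rational function of $q^{1/M}$, and $\Theta(q)=0$.
\item[\rm(c)] $L(q)$ is a rational function of $q^{1/M}$, and there are polynomials $\kappa_j$ over $\Q$ such that for every positive integer $n\equiv r\pmod M$,
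\begin{align}
S_n(q)\equiv\frac12L(q)+\sum_j\kappa_j(n)q^{C_j}\pmod{\Phi_n(q)}.\label{a-5}
\end{align}
\end{itemize}
\end{thm}

The proof gives the $\kappa_j$ explicitly. For $s=1$ and $A_j>0$,
\begin{align}
\kappa_j(n)=\frac{2B_j-1}{4}\bigl(c_j(0)+c_j(r)\bigr)-\frac{A_jn}{M}\sum_{l=1}^Ml\bigl(c_j(lr)-\bar c_j\bigr).\label{a-6}
\end{align}
The same condition governs supercongruences for $q$-binomial coefficients.

\begin{thm}\label{t-2}
Let $v$ be a weight whose exponents in \eqref{a-4} are integers whenever $c_j(k)\ne0$. Put $w(k)=(-1)^{sk}q^{s{k\choose2}}v(k)$ and
\begin{align*}
W_n(q)=\sum_{k=1}^nw(k){2n\brack n+k}^s.
\end{align*}
Then $W_p(q)$ has a closed form modulo $\Phi_p(q)^{s+1}$ on some infinite set of primes $p\equiv r\pmod M$ if and only if {\rm(b)} holds. In that case, for every positive integer $n\equiv r\pmod M$,
\begin{align*}
W_n(q)\equiv w(n)+2^s(q^n-1)^s\Bigl(\frac12L(q)+\sum_j\kappa_j(n)q^{C_j}\Bigr)\pmod{\Phi_n(q)^{s+1}}.
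\end{align*}
\end{thm}

For example, take $s=2$ and $w(k)=q^{ak^2}$ with an integer $a\ge2$. Then $\Theta(q)=\pm\sum_m|m|q^{-m^2/(4a-4)}\ne0$. So $W_p(q)$ has no closed form modulo $\Phi_p(q)^3$ on any infinite set of primes, although $W_p(1)\equiv1\pmod{p^3}$ for $p\ge5$.

For $s=1$ we can say exactly how $L$ can be rational. Changing $B_j$ by an integer changes $L$ by partial theta series, so the essential range is $0\le B_j\le1$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. For an integer $k\ge1$ and a real $l>0$, define
\begin{align*}
\phi_j(k,l)=u_j(k)\,[\,l-A_jk-B_j\in\Z\,]+u_j(-k)\,[\,l-A_jk+B_j\in\Z\,],
\end{align*}
and put $\phi_j(k,l)=0$ for $k\notin\Z$.

\begin{thm}\label{t-3}
Let $s=1$. If $L(q)$ is a rational function of $q^{1/M}$, then the following hold for each $C$, where $j$ runs over the indices with $C_j=C$.
\begin{itemize}
\item[\rm(i)] The function $\Psi(U,V)=\sum_{A_j>0}\phi_j\bigl(U/\sqrt{A_j},\,V\sqrt{A_j}\bigr)$ is symmetric in $U,V>0$.
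\item[\rm(ii)] $\sum_j\bigl(1+[A_j=0]\bigr)\sum_{kl=N}\phi_j(k,l)=0$ for every $N>0$.
\end{itemize}
Conversely, if {\rm(i)} and {\rm(ii)} hold for each $C$ and $0<B_j<1$ for all $j$, then $L(q)=0$.
\end{thm}

Thus the cancellation always comes from two operations: exchanging the factors of the exponent, as in Clausen's transformation of the Lambert series \cite{clausen}, and regrouping divisors. For the weight in \eqref{a-3}, all $\bar c_j$ vanish and
\begin{align}
\sum_j\phi_j(k,l/6)=\leg r3\bigl([2\mid k]-[2\mid l]\bigr)\bigl([3\mid k]-[3\mid l]\bigr)\qquad(k,l\in\Z_{>0}).\label{a-7}
\end{align}
This is symmetric. Its sum over $kl=N$ is a product of local sums, and the one at the prime $2$ is zero. Hence $L=\Theta=0$, and \eqref{a-5} and \eqref{a-6} give \eqref{a-3} for $n$ prime to $6$. The last theorem shows that the exponents in \eqref{a-2} are essentially forced.

\begin{thm}\label{t-4}
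For $j=1,2$, let $Q_j\in\Q[k]$ be quadratic, with leading coefficient greater than $\frac12$, and integer-valued on $k\equiv j\pmod3$. Put $Q(k)=Q_j(k)$ for $k\equiv j\pmod 3$. Then the $q$-analogue
\begin{align*}
\sum_{k=1}^p\leg k3q^{Q(k)}{2p\brack p+k}
\end{align*}
of the sum in \eqref{a-1} has a closed form modulo $\Phi_p(q)^2$ on infinite sets of primes in both nonzero classes modulo $3$ if and only if
\begin{align*}
Q(k)=\frac13\left(2k^2-k\leg k3-1\right)+ak\leg k3+b\qquad\text{with } a,b\in\Z.
\end{align*}
\end{thm}

Replacing $q$ by $1/q$ gives the corresponding results for $A_j\le0$. We do not treat leading coefficients $A_j$ of both signs, integers $n$ not prime to $M$, or moduli beyond $\Phi_n(q)^{s+1}$.

Several ingredients are known from other settings. Expanding cyclotomic integers at $q=1$ modulo $p$ goes back to Ohtsuki \cite{ohtsuki}; see also \cite{btt} for harmonic sums. Radial limits are computed as in Lawrence and Zagier \cite{lz}, and the integrals in Lemma \ref{l-2} are of Mordell's type \cite{mordell}. The recovery of a $q$-series from its divergent expansion by averaging two Borel sums was carried out for partial theta series in \cite{cg,hlss}; Lambert series and $q$-Pochhammer symbols are studied in this way in \cite{dk,fr}. Lemmas \ref{l-1} and \ref{l-2} are versions of this principle. To our knowledge, the necessity of a $q$-series identity for congruences of this type has not been proved before.

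Sections 2--5 contain the proofs of Theorems \ref{t-1}--\ref{t-4}, in this order.

\section{Proof of Theorem \ref{t-1}}
Let $I(t)$ be holomorphic for small $|t|$ in a sector. We call $\sum_{\nu\ge-s}a_\nu t^\nu$ a {\it strong expansion} of $I$ if there is a constant $K$ with
\begin{align*}
\Bigl|I(t)-\sum_{\nu<N}a_\nu t^\nu\Bigr|\le K^NN!\,|t|^N\qquad(N\ge1).
\end{align*}
Strong expansions may be added, and multiplied by convergent power series. We use two classical theorems.
\begin{itemize}
\item (Watson; see \cite[Section 8.11]{hardy}.) If the sector has opening greater than $\pi$ and the strong expansion converges, then $I$ equals its sum.
\item (Borel \cite{borel}.) A power series with integer coefficients that extends to a meromorphic function on $\C$ is rational.
\end{itemize}

Write $h_j(y)=e^{-B_jy}(1-e^{-y})^{-s}=\sum_{b\ge-s}h_{j,b}y^b$ and
\begin{align}
E_j(t,z)=e^{-A_jtz^2}h_j(tz)=\sum_{a\ge0}\sum_{b\ge-s}\frac{(-A_j)^a}{a!}h_{j,b}\,t^{a+b}z^{2a+b}
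=\sum_{\nu\ge-s}P_{j,\nu}(z)t^\nu.\label{b-1}
\end{align}
The Laurent polynomial $P_{j,\nu}$ has rational coefficients and contains only powers $z^d$ with $\nu\le d\le2\nu+s$. With $b_m={m+s-1\choose s-1}$, we have
\begin{align}
\frac1{(1-y)^s}=\sum_{m\ge0}b_my^m\quad(|y|<1),\qquad
\frac1{(1-y)^s}=-\sum_{m<0}b_my^m\quad(|y|>1).\label{b-2}
\end{align}
Define the formal series
\begin{align*}
\widehat L(t)&=\sum_je^{-C_jt}\sum_{\nu\ge-s}t^\nu\ssum_ku_j(k)P_{j,\nu}(k),\\
\widehat\Theta(t)&=\sum_{A_j>0}\bar c_j\leg{A_j}re^{-C_jt}\sum_{2\nu\ge-s}h_{j,2\nu}\frac{\Gamma(\nu+\frac12)}{\Gamma(\frac12)}\Bigl(\frac t{A_j}\Bigr)^\nu.
\end{align*}

\begin{lem}\label{l-1}
As $t\to0^+$, the function $L(e^{-t})$ has the asymptotic expansion $\widehat L(t)$. If $\widehat L$ is the Laurent series of a function meromorphic on $\C$, then $L$ is a rational function of $q^{1/M}$. This holds for any rational-valued $u_j$ of period $M$ and mean zero.
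\end{lem}

\pf
Write $u_j(k)=\sum_{b=1}^{M-1}\alpha_{j,b}e^{2\pi ibk/M}$ and put
\begin{align*}
K_j(z)=\sum_{b=1}^{M-1}\alpha_{j,b}\frac{e^{2\pi ibz/M}}{1-e^{2\pi iz}}.
\end{align*}
This function has at most simple poles at the integers $k$, with residues $-u_j(k)/(2\pi i)$. Away from them it is $O(e^{-2\pi|{\rm Im}\,z|/M})$, and $\overline{K_j(\bar z)}=-K_j(z)$.

For $0<\theta<\pi$, let $\ell_\theta$ be the line $\frac12+e^{i\theta}\R$, oriented upwards. The lines $\ell_{\pi/8}$ and $\ell_{7\pi/8}$ bound two wedges around the real axis. Let $f$ be holomorphic and of polynomial growth in these wedges, apart from a possible pole at $0$. Apply the residue theorem to $K_jfe^{-\varepsilon z}$ in the right wedge and to $K_jfe^{\varepsilon z}$ in the left wedge, and let $\varepsilon\to0^+$. This gives
\begin{align}
\Bigl(\int_{\ell_{\pi/8}}+\int_{\ell_{7\pi/8}}\Bigr)K_j(z)f(z)\,dz=\ssum_ku_j(k)f(k)+2\pi i\Res_{z=0}K_j(z)f(z).\label{b-3}
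\end{align}
Put $R(t)=2\pi i\sum_je^{-C_jt}\Res_{z=0}K_j(z)E_j(t,z)$. Only the terms of \eqref{b-1} with $\nu\le0$ contribute to it, so $R$ is meromorphic on $\C$.

Let $\delta>0$ be small. For $0<|t|\le\delta$ and $-\frac{9\pi}8\le\arg t\le\frac\pi8$, set $\theta=\frac\pi8-\frac12\arg t$ and
\begin{align*}
I(t)=\sum_je^{-C_jt}\int_{\ell_\theta}K_j(z)E_j(t,z)\,dz.
\end{align*}
Here $\frac\pi{16}\le\theta\le\frac{11\pi}{16}$, $\arg t+2\theta=\frac\pi4$ and $|\arg t+\theta|\le\frac{7\pi}{16}$. Hence on $\ell_\theta$ the number $|z|$ is bounded below, ${\rm Re}(tz^2)\ge-\delta(|z|+1)$, and $|1-e^{-tz}|\gg\min(1,|tz|)$. It follows that
\begin{align}
|t^sE_j(t,z)|\ll e^{c\delta|z|},\label{b-4}
\end{align}
with $c$ independent of $\delta$. For fixed $z\in\ell_\theta$, the function $t^sE_j(t,z)$ is holomorphic in the whole disc $|t|\le\delta/|z|$ and satisfies \eqref{b-4} there too. By Cauchy's estimates, its Taylor remainder after $N$ terms is
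\begin{align*}
\ll(N+1)\,(2|tz|/\delta)^Ne^{c\delta|z|}.
\end{align*}
Indeed, for $|tz|\le\delta/2$ we bound the tail of the series, and otherwise we bound the function and the $N$ terms separately.

Choose $\delta$ so small that $K_j(z)e^{c\delta|z|}$ decays exponentially on all these lines. Then $I$ is holomorphic, because $\theta$ may be kept locally constant. Integrating the remainder shows that termwise integration of \eqref{b-1} gives a strong expansion of $I$. The integrals $\int_{\ell_\theta}K_jP_{j,\nu}\,dz$ do not depend on $\theta\in(0,\pi)$, so by \eqref{b-3} this expansion is $\frac12(\widehat L+R)$. For $t>0$, \eqref{b-3} also gives
\begin{align}
2\,{\rm Re}\,I(t)=L(e^{-t})+R(t).\label{b-5}
\end{align}
Since $\widehat L$ and $R$ have real coefficients, the first assertion follows.

Suppose that $\widehat L$ converges to a function meromorphic on $\C$. By Watson's theorem and \eqref{b-5}, this function equals $L(e^{-t})$ for small $t>0$. It therefore has period $2\pi iM$, and $L$ extends to a meromorphic function of $q^{1/M}\in\C$. The Laurent coefficients of $L$ at $0$ are rational with bounded denominators, so Borel's theorem applies.
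\qed

\begin{lem}\label{l-2}
If $\widehat\Theta=0$, then $\Theta=0$.
\end{lem}

\pf
For small $|t|$ with $|\arg t|\le\pi$, let
\begin{align*}
J(t)=\sum_{A_j>0}\bar c_j\leg{A_j}re^{-C_jt}\sqrt{\frac{A_j}{\pi t}}\int e^{-A_jy^2/t}h_j(y)\,dy.
\end{align*}
The path is the line $e^{\frac38i\arg t}\R$, and we average the two ways of passing the pole at $0$. On this line $|\arg(y^2/t)|\le\frac\pi4$, and
\begin{align*}
\Bigl|h_j(y)-\sum_{b<2N}h_{j,b}y^b\Bigr|\le K^N|y|^{2N}e^{K|y|}\qquad(N\ge1)
\end{align*}
for some $K$, since the poles of $h_j$ lie on the imaginary axis. The Gaussian moments now show that $\widehat\Theta$ is a strong expansion of $J$. By Watson's theorem, $J=0$.

Add the values of $J$ at $t=\tau e^{i\pi}$ and $t=\tau e^{-i\pi}$, where $\tau>0$. The two paths can be rejoined and deformed into the lines ${\rm Re}\,y=\pm1$, both oriented upwards, with the prefactor $-i\sqrt{A_j/(\pi\tau)}$. Expand $h_j$ on these lines by \eqref{b-2}, and use
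\begin{align*}
-i\sqrt{\frac{A}{\pi\tau}}\int_{\pm1+i\R}e^{Ay^2/\tau-\mu y}\,dy=e^{-\tau\mu^2/(4A)}.
\end{align*}
The result is $\Theta(e^\tau)$. So $\Theta(e^\tau)=0$ for small $\tau>0$, and hence for all $\tau>0$.
\qed

Now split
\begin{align}
S_n=S_n'+\sum_j\bar c_jT_{j,n},\qquad T_{j,n}(q)=\sum_{k=1}^{n-1}\frac{q^{A_jk^2+B_jk+C_j}}{(1-q^k)^s},\label{b-6}
\end{align}
where $S_n'$ is formed with $c_j'=c_j-\bar c_j$. In the next two lemmas, $n\equiv r\pmod M$ and $\zeta$ is a primitive $n$th root of unity. Rational exponents of $\zeta$ are read modulo $n$. Put
\begin{align*}
\pi_{j,\nu}(n)=\ssum_lu_j(lr)P_{j,\nu}(ln).
\end{align*}
This is a Laurent polynomial in $n$, and $\pi_{j,0}\in\Q[n]$.

\begin{lem}\label{l-3}
If $L$ is a rational function of $q^{1/M}$, then it is regular at $\zeta$, and
\begin{align*}
2S'_n(\zeta)=L(\zeta)-\sum_j\pi_{j,0}(n)\zeta^{C_j}.
\end{align*}
\end{lem}

\pf
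Put $q^{1/M}=\zeta^{1/M}e^{-t/M}$, let $t\to0^+$, and split $L$ according to $k$ modulo $n$.

For $k=a+ln$ with $0<a<n$, the $j$th summand is $u_j(k)q^{C_j}\zeta^{A_ja^2+B_ja}f_t(k)$, where
\begin{align*}
f_t(z)=\frac{e^{-t(A_jz^2+B_jz)}}{(1-\zeta^ae^{-tz})^s}.
\end{align*}
We have $f_t\to(1-\zeta^a)^{-s}$ pointwise and $\int_\R|f_t''|\,dz=O(\sqrt t)$. The sequence $u_j(a+ln)$ is periodic in $l$ with mean zero, since $n$ is prime to $M$. Summing by parts twice, we may therefore replace $f_t$ by its limit, with an error $o(1)$. As $u_j(k)=c_j'(k)-c_j'(k+n)$, the Abel sums of $u_j(a+ln)$ over $l\ge0$ and over $l<0$ telescope to $c_j'(a)$ and $-c_j'(a)$. So these classes contribute $2S_n'(\zeta)+o(1)$ in total.

To the terms with $k=ln$ we apply the first part of Lemma \ref{l-1}, with $u_j(lr)$, $nA_j$, $nt$ in place of $u_j(l)$, $A_j$, $t$. Altogether,
\begin{align}
L(q)=2S_n'(\zeta)+\sum_jq^{C_j}\sum_{\nu=-s}^0\pi_{j,\nu}(n)t^\nu+o(1).\label{b-7}
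\end{align}

For large $n$, the rational function $L$ is regular at every $\zeta$. Then $\sum_j\pi_{j,-s}(n)q^{C_j}$ vanishes at all primitive $n$th roots of unity. Its exponents are fixed, so it is identically zero for large $n$, and hence for all $n$. Repeating the argument, we get $\sum_j\pi_{j,\nu}(n)q^{C_j}=0$ for $\nu=-s,\dots,-1$ and all $n$. The lemma now follows from \eqref{b-7} for every $n\equiv r\pmod M$.
\qed

\begin{lem}\label{l-4}
If $A_j=0$, then $T_{j,n}(\zeta)$ is $\zeta^{C_j}$ times a fixed polynomial in $n$ over $\Q$. If $\Theta=0$, then
\begin{align*}
T_n(q):=\sum_{A_j>0}\bar c_j\bigl(T_{j,n}(q)+h_{j,0}q^{C_j}\bigr)\equiv0\pmod{\Phi_n(q)}.
\end{align*}
\end{lem}

\pf
The number $T_{j,n}(\zeta)+h_{j,0}\zeta^{C_j}$ is the constant term at $\varepsilon=0$ of
\begin{align}
\sum_{k=0}^{n-1}\frac{\zeta^{A_jk^2+B_jk+C_j}e^{-B_j\varepsilon}}{(1-\zeta^ke^{-\varepsilon})^s}
=\sum_{m\ge0}b_me^{-(m+B_j)\varepsilon}\sum_{k=0}^{n-1}\zeta^{A_jk^2+(m+B_j)k+C_j}.\label{b-8}
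\end{align}

Let $A_j=0$. The inner sum is $n\zeta^{C_j}$ if $m+B_j=ny$ with $y\in\frac1M\Z$, and it is $0$ otherwise. These $y$ form one class modulo $1$, which depends only on $r$. Since $b_m=0$ for $-s<m<0$ and $0\le B_j\le s$, the range $m\ge0$ may be replaced by $y>0$, or by $y\ge0$ if $B_j=0$. Now $b_m$ is a polynomial in $ny$, and the constant term of $\sum_yy^de^{-ny\varepsilon}$ is a rational number independent of $n$. This proves the first assertion.

Let $A_j>0$. The inner sum is $\leg{A_j}rG\,\zeta^{C_j-(m+B_j)^2/(4A_j)}$, where $G=\sum_{k=0}^{n-1}\zeta^{k^2}$. Constant terms do not change when $\varepsilon$ is rescaled or replaced by $-\varepsilon$. Using both expansions \eqref{b-2}, we find that $2T_n(\zeta)/G$ is the constant term of
\begin{align}
\sum_{A_j>0}\bar c_j\leg{A_j}r\sum_{m\in\Z}\sgn\left(m+\tfrac12\right)b_m\,\zeta^{C_j-\frac{(m+B_j)^2}{4A_j}}\exp\Bigl(-\frac{\varepsilon|m+B_j|}{2\sqrt{A_j}}\Bigr).\label{b-9}
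\end{align}

Group the indices $j$ by the value of $C_j$ and the class of $A_j$ modulo rational squares. One group contributes to $\Theta$ a series $\sum_{l\ge0}\lambda(l)q^{C-\rho l^2}$, where $\rho>0$ is rational and $\lambda(l)$ is a quasi-polynomial for large $l$. In \eqref{b-9}, the $l$th term of this series carries the factor $e^{-\varepsilon l\sqrt\rho}$. The exponents of two different groups agree only when $\rho l^2-\rho'l'^2=C-C'$, and this happens for a set of $l$ of density zero. So $\Theta=0$ forces $\lambda(l)=0$ for large $l$ in every group. Then \eqref{b-9} is a finite sum, and its value at $\varepsilon=0$ is $0$.
\qed

Lemmas \ref{l-3} and \ref{l-4} show that (b) implies (c). For $s=1$ we have $P_{j,0}(z)=\frac12-B_j-A_jz$ and $h_{j,0}=\frac12-B_j$, which gives \eqref{a-6}. Clearly (c) implies (a). It remains to derive (b) from (a), which we do in two steps. All primes below are large and belong to the set given by (a).

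\medskip
{\bf Step 1}\quad $L$ is rational.

Let $\zeta$ be a primitive $p$th root of unity. The rule $\zeta^a\mapsto e^{-at}$ defines a ring homomorphism $\Z_{(p)}[\zeta]\to\F_p[t]/(t^{p-1})$. It assigns to each element of $(1-\zeta)^{-s}\Z_{(p)}[\zeta]$ a Laurent series over $\F_p$ modulo $t^{p-2-s}$, which we call its image. The image of $S_p(\zeta)$ is
\begin{align}
\sum_je^{-C_jt}\sum_{\nu<p-2-s}t^\nu\sum_{k=1}^{p-1}c_j(k)P_{j,\nu}(k).\label{b-10}
\end{align}
For fixed $d\ge1$ and large $p$, the constant $\bar c_j$ contributes $0$ to $\sum_{k<p}c_j(k)k^d$ modulo $p$. With Abel summation, and since $p\equiv r\pmod M$,
\begin{align*}
\sum_{k=1}^{p-1}c_j(k)k^d&\equiv\sum_{k\ge1}\bigl(c_j'(k)k^d-c_j'(k+r)(k+p)^d\bigr)\\
&\equiv\sum_{k\ge1}u_j(k)k^d=\frac12\ssum_ku_j(k)k^d\pmod p.
\end{align*}
The last equality holds because the Abel sum of $u_j(k)k^d$ over $\Z$ is zero. Thus, to any fixed order, the part of \eqref{b-10} with $\nu\ge1$ is the reduction of a fixed series $F\in\Q[[t]]$, namely the part of $\frac12\widehat L$ with $\nu\ge1$.

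By (a), we have $g_p(\zeta)S_p(\zeta)=f_p(\zeta)$. Allowing zero coefficients, we may assume that each of $f_p$ and $g_p$ has exactly $D$ terms, with exponents distinct modulo $p$. We may also assume that all the coefficients are $p$-integral and that one of them equals $1$. Pass to an infinite subset of the primes on which this coefficient is always in the same position.

Let $\mathbb K$ be the quotient of $\prod_p\F_p$ by a maximal ideal containing $\bigoplus_p\F_p$. It is a field of characteristic zero. In $\mathbb K((t))$ we obtain
\begin{align}
g(t)\Bigl(F(t)+\sum_je^{-C_jt}\sum_{\nu=-s}^0\lambda_{j,\nu}t^\nu\Bigr)=f(t),\label{b-11}
\end{align}
where $\lambda_{j,\nu}\in\mathbb K$, and each of $f,g$ is a linear combination of $D$ distinct exponentials $e^{-\alpha t}$ with $\alpha\in\mathbb K$. They are not both zero, so $g\ne0$.

The finitely many constants in \eqref{b-11} generate a field that embeds in $\C$. Hence $F$, and with it $\widehat L$, is the expansion of a function meromorphic on $\C$. By Lemma \ref{l-1}, $L$ is rational.

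\medskip
{\bf Step 2}\quad $\Theta=0$.

By Step 1, \eqref{b-6}, Lemma \ref{l-3} and the first part of Lemma \ref{l-4}, the sum $T_p$ also has a closed form. Write $g_p(\zeta)T_p(\zeta)=f_p(\zeta)$, with new $f_p,g_p,D$ normalized as before.

The sum $\sum_{k=1}^{p-1}k^d$ is $-1$ modulo $p$ if $p-1\mid d$, and $0$ otherwise. Hence only the terms of \eqref{b-1} with $2a+b=0$ or $2a+b=p-1$ contribute to the image of $T_{j,p}(\zeta)$. Put $p'=(p-1)/2$. Then
\begin{align*}
A_j^{p'}\equiv\leg{A_j}r,\qquad \frac{p'!}{(p'-\nu)!}\equiv(-1)^\nu\frac{\Gamma(\nu+\frac12)}{\Gamma(\frac12)}\pmod p.
\end{align*}
So the image of $T_p(\zeta)$ is
\begin{align}
-\sum_{1\le a\le s/2}t^{-a}Y_a(t)-\frac{(-t)^{p'}}{p'!}\widehat\Theta(t),\qquad
Y_a(t)=\sum_j\bar c_j\frac{(-A_j)^a}{a!}h_{j,-2a}e^{-C_jt}.\label{b-12}
\end{align}
In $\mathbb K((t))$ this gives $-g\sum_at^{-a}Y_a=f$ with $g\ne0$. The series $t^{-a}e^{-\alpha t}$ are linearly independent, so every $Y_a$ is zero.

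By \eqref{b-12}, the image of $f_p(\zeta)$ is now divisible by $t^D$. The Vandermonde determinant shows that all coefficients of $f_p$ are divisible by $p$. Hence some coefficient of $g_p$ is a unit, and for the same reason the image of $g_p(\zeta)$ is not divisible by $t^D$. Its product with \eqref{b-12} is zero modulo $t^{p-2-s}$. Therefore each fixed coefficient of $\widehat\Theta$ is divisible by infinitely many primes. So $\widehat\Theta=0$, and Lemma \ref{l-2} gives $\Theta=0$.
\qed

\section{Proof of Theorem \ref{t-2}}
We start with a computation from \cite[Section 3]{lp}. Since ${2n\brack n}\equiv2\pmod{\Phi_n(q)}$, for $0<k<n$ we have
\begin{align*}
{2n\brack n+k}={2n\brack n}\prod_{a=1}^k\frac{1-q^{n+1-a}}{1-q^{n+a}}
\equiv2(q^n-1)\frac{(-1)^kq^{-{k\choose2}}}{1-q^k}\pmod{\Phi_n(q)^2}.
\end{align*}
Both sides are divisible by $\Phi_n(q)$, so their $s$th powers agree modulo $\Phi_n(q)^{s+1}$. Thus
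\begin{align}
W_n(q)\equiv w(n)+2^s(q^n-1)^sS_n(q)\pmod{\Phi_n(q)^{s+1}}.\label{c-1}
\end{align}
If (b) holds, then \eqref{a-5} and \eqref{c-1} give the stated congruence, which is a closed form.

Conversely, suppose that $g_pW_p\equiv f_p\pmod{\Phi_p(q)^{s+1}}$. Insert \eqref{c-1}, apply $(q\frac d{dq})^s$, and set $q=\zeta$, a primitive $p$th root of unity. We get
\begin{align*}
s!\,(2p)^sg_p(\zeta)S_p(\zeta)=\Bigl(q\frac d{dq}\Bigr)^s\bigl(f_p-g_pw(p)\bigr)\Big|_{q=\zeta}.
\end{align*}
The right-hand side has a bounded number of terms. So (a) holds, and (b) follows from Theorem \ref{t-1}.
\qed

\section{Proof of Theorem \ref{t-3}}
Let $H(y)=\frac12(1+\sgn y)$, and define
\begin{align*}
\Lambda_j(q)=\sum_{k,l>0}\phi_j(k,l)H(l-A_jk)q^{kl},\qquad
\sum_{C_j=C}\Lambda_j(q)=\sum_{N}a_C(N)q^N,
\end{align*}
where $N$ runs over the positive elements of $\frac1M\Z$. By \eqref{b-2}, we have $L=\sum_jq^{C_j}\Lambda_j$ if $0<B_j<1$ for all $j$. In general, the two sides differ by finitely many partial theta series and monomials, so the difference has bounded coefficients.

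Fix $C$ and $N$, and for $y>0$ put
\begin{align*}
\gamma(y)=\sum_{C_j=C}\ \sum_{kl=N}\phi_j(k,l)\bigl(H(yl-A_jk)+H(l/y-A_jk)\bigr).
\end{align*}
This is a step function with $\gamma(1/y)=\gamma(y)$, and at each point it is the mean of its one-sided limits. Its jump at $y=U/V$, where $UV=N$, is $\Psi(U,V)-\Psi(V,U)$. Its value $\gamma_\infty$ for large $y$ is the sum in (ii). Hence (i) and (ii) hold if and only if $\gamma=0$ for every $N$. Since $\gamma(1)=2a_C(N)$, they imply
\begin{align}
\sum_{C_j=C}\Lambda_j(q)=0.\label{d-1}
\end{align}
This proves the converse part of the theorem.

Now suppose that $L$ is rational, and let $\tau$ be the divisor function. We have $a_C(N')\ll\tau(MN')$. So the coefficients of $L$ grow more slowly than any positive power, and by rationality they are bounded. Consequently, for large $N'$,
\begin{align}
a_C(N')\ll1+\sum_c\tau(MN'+c),\label{d-2}
\end{align}
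where $c$ runs over the nonzero integers of the form $M(C-C_j)$.

The function $\phi_j(k,l)$ on $\Z_{>0}\times\frac1M\Z_{>0}$ does not change when $k$ or $l$ is multiplied by a positive integer congruent to $1$ modulo $M$. Hence, if $P$ is a product of distinct primes that are congruent to $1$ modulo $M$ and do not divide $MN$, then
\begin{align}
a_C(NP)=\frac12\sum_{d\mid P}\gamma(P/d^2).\label{d-3}
\end{align}

Assume that $\gamma\ne0$. Choose a point of continuity $y_0$ with $\gamma(y_0)\ne0$ and $\gamma_\infty\in\{0,\gamma(y_0)\}$. Choose $\varepsilon>0$ so that $\gamma$ is constant on $[y_0e^{-2\varepsilon},y_0e^{2\varepsilon}]$. Let $\nu$ be a large integer. By the prime number theorem for progressions and the pigeonhole principle, there are $2\nu$ primes congruent to $1$ modulo $M$ in $[\nu^3,2\nu^3]$ whose logarithms differ by at most $\varepsilon/\nu$. Let $P_0$ be their product and $X=P_0^2$. Take $P=P_0p_1p_2$, with distinct primes
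\begin{align*}
p_1\in[y_0X,y_0Xe^\varepsilon],\qquad p_2\in[X,Xe^\varepsilon],\qquad p_1\equiv p_2\equiv1\pmod M.
\end{align*}
If $d$ contains exactly one of $p_1,p_2$ and exactly $\nu$ prime factors of $P_0$, then $\gamma(P/d^2)=\gamma(y_0)$. For every other $d$, the ratio $P/d^2$ is very large or very small, so $\gamma(P/d^2)=\gamma_\infty$. By \eqref{d-3},
\begin{align}
|a_C(NP)|\ge{2\nu\choose\nu}|\gamma(y_0)|.\label{d-4}
\end{align}

On the other hand, there are $\gg X^2/\log^2X$ products $p_1p_2$, all at most $Z=y_0e^{2\varepsilon}X^2$. The congruence $MNP_0z+c\equiv0\pmod d$ has at most $|c|$ solutions $z$ modulo $d$. Counting divisors up to the square root gives
\begin{align*}
\sum_{1\le z\le Z}\tau(MNP_0z+c)\ll X^2\log X.
\end{align*}
By \eqref{d-2}, some choice of $p_1,p_2$ has $a_C(NP)\ll\log^3X\ll(\nu\log\nu)^3$, with constants independent of $\nu$. This contradicts \eqref{d-4}. Hence $\gamma=0$.
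\qed

\section{Proof of Theorem \ref{t-4}}
Take $s=1$ and write $Q_j(k)-{k\choose2}=A_jk^2+B_jk+C_j$, so that $A_j>0$. The coefficients of the weight are
\begin{align*}
c_1(k)=(-1)^k[3\mid k-1],\qquad c_2(k)=-(-1)^k[3\mid k-2].
\end{align*}
They have mean zero, so $\Theta=0$, and $L$ depends only on $r$ modulo $6$. By Theorem \ref{t-2}, we must find when $L$ is rational for both $r\equiv1$ and $r\equiv-1\pmod6$.

Suppose that this is so. Then \eqref{d-1} holds for both classes. The series $\Lambda_j$ is the $j$th term of $L$ with $C_j$ replaced by $0$ and $B_j$ by its fractional part $\{B_j\}$. If $B_j\in\Z$, it is instead the average of the series for $B_j=0$ and $B_j=1$. We apply Lemma \ref{l-1} to these series, using
\begin{align}
\frac{e^{-tk(Ak+\beta+\frac12)}}{1-e^{-tk}}=\frac1{tk}-(Ak+\beta)+\frac{tk}2\Bigl((Ak+\beta)^2-\frac1{12}\Bigr)+\cdots.\label{e-1}
\end{align}
The functions $u_j$ and their moments $m_d=\frac12\ssum_ku_j(k)k^d$ are as follows:
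\begin{align*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|rrrr}
r\bmod 6&j&u_j(k)&m_0&m_1&m_2&m_3\\\hline
1&1&\phantom{-}(-1)^k[3\nmid k-2]&-\frac12&-\frac12&1&\frac74\\
1&2&-(-1)^k[3\nmid k]&0&-\frac12&0&\frac{13}4\\
-1&1&\phantom{-}(-1)^k[3\nmid k]&0&\frac12&0&-\frac{13}4\\
-1&2&-(-1)^k[3\nmid k-1]&-\frac12&\frac12&1&-\frac74
\end{array}
\end{align*}

For $r\equiv1$, the coefficient of $1/t$ in $\Lambda_2(e^{-t})$ is $\frac43\log2\ne0$. So \eqref{d-1} forces $C_1=C_2$ and $\Lambda_1+\Lambda_2=0$.

Put $\beta_j=\{B_j\}-\frac12$, or $\beta_j=0$ if $B_j\in\Z$, and let $\sigma=A_1+A_2$. The constant terms in \eqref{e-1} for the two classes give $\beta_1=-\sigma$ and $\beta_2=\sigma$. In particular, neither $B_j$ is an integer. The coefficients of $t$ then give
\begin{align*}
\tfrac74A_1^2+\tfrac{13}4A_2^2-2A_1\sigma=\sigma^2-\tfrac1{12}=\tfrac74A_2^2+\tfrac{13}4A_1^2-2A_2\sigma.
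\end{align*}
The outer expressions differ by $\frac72\sigma(A_1-A_2)$. Hence $A_1=A_2$, and then $3A_1^2=\frac1{12}$. Therefore
\begin{align}
A_1=A_2=\tfrac16,\qquad B_1=\tfrac16+a,\qquad B_2=\tfrac56-a',\qquad C_1=C_2=C,\label{e-2}
\end{align}
with $a,a'\in\Z$.

It remains to decide when $L$ is rational under \eqref{e-2}. For $a=a'=0$ we have $L=0$, by \eqref{a-7} and Theorem \ref{t-3}. In general, finite geometric sums give
\begin{align*}
-q^{-C}L(q)=\sum_{\nu=0}^{a-1}\ssum_ku_1(k)q^{\frac{k(k+6\nu+1)}6}+\sum_{\nu=0}^{a'-1}\ssum_ku_2(-k)q^{\frac{k(k+6\nu+1)}6},
\end{align*}
where $\sum_{\nu=0}^{a-1}$ means $-\sum_{\nu=a}^{-1}$ if $a<0$. This series has arbitrarily long gaps, so it is rational if and only if it is a finite sum.

Its exponents are $((2k+\mu)^2-\mu^2)/24$ with $\mu=6\nu+1$. Different $\nu$ give different $\mu^2$, so they share only finitely many exponents. For fixed $\nu$, the indices $k$ and $-k-\mu$ give the same exponent, and they have opposite signs when $|k|$ is large. Hence the series is finite if and only if, for each $\nu$, the total periodic coefficient is invariant under $k\mapsto-k-1$.

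By the table, for both classes of $r$, the function $u_1(k)+u_2(-k)$ has this invariance, while neither of its two terms has it. So $L$ is rational exactly when $a=a'$. Finally, $Q$ is integer-valued exactly when $C=b-\frac13$ with $b\in\Z$. This gives the stated form of $Q$.
\qed

\end{document}
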